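\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\D}{{\rm D}}
\newcommand{\trm}{\operatorname{Trace}_m}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\ee}{\mathbf{e}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title[The Maximum Principle for Area Blow-up Sets]{A Direct Proof of the Maximum Principle\\ for Area Blow-up Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a sequence of varifolds with bounded mean curvature and with locally bounded boundary measures. White proved that the set where their areas blow up obeys the maximum principle of a submanifold without boundary. We give a short, direct proof of his theorem in its full generality. At a point where a test function touches the blow-up set, we weight the areas so that they converge to a unit point mass. The maximum principle is then the limit of the first variation formula. We also deduce White's Constancy Theorem from a single test function, without rescaling.
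\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We write $|M|$ for the area measure of an $m$-dimensional variety $M$ in a Riemannian manifold $\Omega$, $|\partial M|$ for its boundary measure, and $H$ for its mean curvature vector. The varieties may be arbitrary varifolds. The only fact used about them is the first variation formula, so a reader who prefers to think of smooth submanifolds-with-boundary will lose nothing.

Consider varieties $M_i$ and a constant $0\le h<\infty$ such that
\[
  \limsup_{i\to\infty}\left(|\partial M_i|(K)+\int_K(|H|-h)^+\,d|M_i|\right)<\infty
\]
for each compact $K\subset\Omega$, where $t^+=\max\{t,0\}$. For instance, the $M_i$ could be minimal, or have $|H|\le h$, and have locally bounded boundary measures. Their \emph{area blowup set} is the closed set
\begin{equation}\label{Z}
  Z=\{x\in\Omega:\text{$\limsup_i|M_i|(U)=\infty$ for each neighborhood $U$ of $x$}\}.
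\end{equation}
The main theorem of White's paper \cite{W16} is the following.

\begin{theorem}[Maximum Principle, \S\ref{main}]\label{intro-main}
At any point $p\in Z$ where the restriction to $Z$ of a ${\rm C}^2$ function $f$ has a local maximum,
\[
  \trm(\D^2f(p))\le h\,|\D f(p)|.
\]
Here $\trm$ denotes the sum of the $m$ smallest eigenvalues.
\end{theorem}

White derives from it barrier principles, area bounds, and extensions of Allard's regularity theorems. For smooth submanifolds and for supports of varifolds, barrier principles were proved earlier in \cite{SW89}, \cite{JT03}, and \cite{W10}. There is also an older analogue for complex varieties, going back to Oka; see \cite{FS95}.

The proof in \cite{W16} is by contradiction. It first replaces $f$ by a proper function. It then cuts a superlevel set of $f$ into a region where the integrand of the first variation is positive and a region where the areas are bounded, and plays the two off against each other by means of two nested balls and four auxiliary constants. De~Philippis, De~Rosa, and Hirsch \cite{DDH19} follow that strategy in their extension to anisotropic integrands in codimension one. We know of no other proof.

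Here we obtain the inequality at $p$ directly. Because the areas blow up at $p$, they can be turned into probability measures by weights that tend \emph{uniformly to zero}. Such weights remove everything that stays bounded: the boundaries, the excess mean curvature, and the area away from $Z$. With suitable weights, all that survives is the unit mass at $p$. The first variation formula bounds the average of $\trm(\D^2f)-h|\D f|$, and in the limit the average is the value at $p$. The integral is never split, no constants have to be balanced, and no compactness theorem is used.

We take two ingredients from White \cite{W10, W16}: a higher order perturbation that makes the maximum strict, and a test vectorfield which is a gradient multiplied by a monotone function of its potential. Dividing varifolds by their masses is also a familiar device (see \cite{W09}), although by itself it does not suffice here (Remark~\ref{example}). What we add is the choice of weights that concentrates the areas at $p$.

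Section~\ref{blowup} contains the whole proof. Section~\ref{constancy-section}, which is not needed for it, gives a short route from the Maximum Principle to White's main tool for proving area bounds:

\begin{theorem}[Constancy Theorem, \S\ref{constancy}]
If $Z$ is nonempty and lies in a connected, $m$-dimensional, ${\rm C}^1$ embedded submanifold, then it is the whole submanifold.
\end{theorem}

\section{Area Blowup}\label{blowup}

Throughout, $\Omega$ is a smooth $n$-manifold without boundary and $1\le m\le n$.

\begin{definition}[\cite{W16}]
Let $g$ be a ${\rm C}^1$ Riemannian metric on $\Omega$. For a ${\rm C}^2$ function $f$, put
\[
  L_gf=\trm(\D^2f)-h\,|\D f|,
\]
with the Hessian, its eigenvalues, and the norm all taken with respect to $g$. A closed set $Z$ is an \emph{$(m,h)$ subset} of $(\Omega,g)$ if $L_gf(p)\le0$ for every ${\rm C}^2$ function $f:\Omega\to\RR$ and every local maximum point $p$ of $f|Z$.
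\end{definition}

In coordinates, the Hessian is $\partial_a\partial_bf-\Gamma^c_{ab}\partial_cf$, and eigenvalues depend continuously on the matrix. So $L_gf$ is continuous, and $L_{g_i}f\to L_gf$ uniformly on compact sets when $g_i\to g$ in ${\rm C}^1$. We also recall that
\begin{equation}\label{trace}
  \tr(A|S)\ge\trm A
\end{equation}
for each symmetric bilinear form $A$ and each $m$-plane $S$. Indeed, let $\ee_j$ be orthonormal eigenvectors of $A$ with eigenvalues $\lambda_j$. Then $\tr(A|S)=\sum t_j\lambda_j$, where the numbers $t_j=|\operatorname{proj}_S\ee_j|^2$ lie in $[0,1]$ and add up to $m$.

An $m$-varifold $M$ is a Radon measure on the space of pairs $(x,S)$, where $S$ is an $m$-plane tangent to $\Omega$ at $x$, and $|M|$ is its projection to $\Omega$. When $M$ has locally bounded first variation, its mean curvature $H$ and its boundary measure $|\partial M|$ satisfy, by definition \cite[\S39]{S83},
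\[
  \int\Div_SX\,dM(x,S)=-\int H\cdot X\,d|M|+\int\nu\cdot X\,d|\partial M|
\]
for all compactly supported ${\rm C}^1$ vectorfields $X$, where $|\nu|\le 1$. Since $|H|\le h+(|H|-h)^+$, it follows that
\begin{equation}\label{variation}
  \int\bigl(\Div_SX-h\,|X|\bigr)\,dM\le\int|X|\,d\beta_M,
\end{equation}
where $\beta_M$ is the measure $|\partial M|+(|H|-h)^+|M|$.

\begin{theorem}[{\cite[Theorem~2.6]{W16}}]\label{main}
Suppose that $g_i$ and $g$ are ${\rm C}^1$ Riemannian metrics on $\Omega$ with $g_i\to g$ in ${\rm C}^1$ on compact sets, and that $0\le h<\infty$. Let $M_i$ be an $m$-varifold of locally bounded first variation in $(\Omega,g_i)$, and assume that
\[
  \limsup_i|\partial M_i|(K)<\infty
  \qquad\text{and}\qquad
  \limsup_i\int_K(|H|-h)^+\,d|M_i|<\infty
\]
for each compact $K\subset\Omega$. Then the area blowup set $Z$ defined by \eqref{Z} is an $(m,h)$ subset of $(\Omega,g)$.
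\end{theorem}

\begin{proof}
Let $f|Z$ have a local maximum at $p$. Add a constant so that $f(p)=1$. Choose coordinates centered at $p$, scaled so that $\BB=\{|x|\le1\}$ is a compact coordinate ball with $f\le1$ on $Z\cap\BB$. Put $u=(1-|x|^4)^3f$ on $\BB$ and $u=0$ elsewhere. Then $u$ is ${\rm C}^2$, it agrees with $f$ to second order at $p$, and $u<1$ on $Z\setminus\{p\}$.

\smallskip
{\bf Step 1}: \emph{Concentrating the areas at $p$.}
For $k=1,2,\dots$, the ${\rm C}^1$ function
\[
  \phi_k=\left(\left(u-1+\tfrac1k\right)^+\right)^2
\]
is supported in $\BB$ and is positive at $p$. Since $p\in Z$, we can choose $i_1<i_2<\cdots$ so that $a_k:=\int\phi_k\,d|M_{i_k}|\ge k$. Write $M_k$ and $g_k$ for $M_{i_k}$ and $g_{i_k}$, and set
\[
  w_k=\phi_k/a_k,\qquad \mu_k=w_k\,|M_k|.
\]
The $\mu_k$ are probability measures on $\BB$, and $w_k\to0$ uniformly because $0\le w_k\le\phi_1/k$.

Each point $q\ne p$ has a neighborhood whose $\mu_k$-measure tends to $0$. If $q\notin Z$, this is because the areas near $q$ are bounded and $w_k\to0$ uniformly. If $q\in Z$, it is because $u(q)<1$, so that $w_k$ vanishes on a fixed neighborhood of $q$ for all large $k$. As $\BB$ is compact, $\mu_k$ therefore converges weakly to the unit mass at $p$.

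\smallskip
{\bf Step 2}: \emph{Taking the limit of the first variation formula.}
Work in the metric $g_k$, and let $X=w_k\nabla u$, a ${\rm C}^1$ vectorfield supported in $\BB$. Since $w_k$ is a nondecreasing function of $u$, the gradient $\nabla w_k$ is a nonnegative multiple of $\nabla u$. So by \eqref{trace}, for every $m$-plane $S$,
\[
  \Div_SX=w_k\tr(\D^2u|S)+\nabla^Sw_k\cdot\nabla^Su\ \ge\ w_k\trm(\D^2u).
\]
Hence \eqref{variation} gives
\[
  \int L_{g_k}u\,d\mu_k\ \le\ \int_\BB w_k\,|\D u|_{g_k}\,d\beta_{M_k}.
\]
The right side tends to $0$, since $w_k\to0$ uniformly and $\limsup_k\beta_{M_k}(\BB)<\infty$. The left side tends to $L_gu(p)$, by Step~1 and the uniform convergence $L_{g_k}u\to L_gu$. Thus $L_gf(p)=L_gu(p)\le0$.
\end{proof}

\begin{remark}\label{example}
Constant weights on a fixed ball would not do, because the areas can blow up much faster near $p$ than at $p$. In the $xy$-plane, let $M_i$ consist of the lines $y=1/j$ with multiplicities $i^{\,i-j}$, for $1\le j\le i$. The origin belongs to $Z$. But if we restrict $|M_i|$ to any open disk about the origin and divide by the total mass, the limit is carried by the highest line that meets the disk, and so it misses the origin. The weights $w_k$ avoid this by eventually vanishing near every point of $Z$ other than $p$.
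\end{remark}

\section{The Constancy Theorem}\label{constancy-section}

White proves the next theorem by showing that limits of dilations of an $(m,h)$ set are $(m,0)$ sets, and then excluding a limit that lies in a halfplane and meets its edge. One can instead test the set itself. The quadratic form below is of the kind used in the enclosure theorems of Dierkes and Schwab \cite{DS05}.

\begin{theorem}[{\cite[Theorem~4.1]{W16}}]\label{constancy}
Let $g$ be a ${\rm C}^1$ metric, and let $Z$ be a nonempty $(m,h)$ subset of $(\Omega,g)$. If $Z$ lies in a connected, $m$-dimensional, ${\rm C}^1$ embedded submanifold $M$ without boundary, then $Z=M$.
\end{theorem}

\begin{proof}
If not, then by connectedness some $p\in Z$ is a limit of points $a\in M\setminus Z$. Choose coordinates $z=(x,y)\in\RR^m\times\RR^{n-m}$ centered at $p$ in which $g(p)$ is Euclidean and $M$ is tangent at $p$ to $\{y=0\}$. Let
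\[
  Q(z)=Q_a(z)=|x(z)-x(a)|^2-m\,|y(z)-y(a)|^2.
\]
Because $M$ is ${\rm C}^1$, we have $|y(z)-y(a)|=o(|z-a|)$ as $z$ and $a$ tend to $p$ in $M$. Fix a compact coordinate ball $\BB$ about $p$ such that $Q_a(z)\ge\frac12|z-a|^2$ for all $z,a\in M\cap\BB$.

For $a\in(M\cap\BB)\setminus Z$, let $q$ minimize $Q$ on $Z\cap\BB$. Then
\[
  0<\tfrac12|q-a|^2\le Q(q)\le Q(p)\le|a|^2,
\]
so $q\to p$ as $a\to p$. For $a$ near $p$, the restriction of $Q^{-m}$ to $Z$ therefore has a local maximum at $q$. Apply the definition of an $(m,h)$ set to a ${\rm C}^2$ function that equals $Q^{-m}$ near $q$, and divide by $mQ(q)^{-m-1}$. This gives
\begin{equation}\label{Q}
  \trm\left(-\D^2Q+(m+1)\frac{\D Q\otimes\D Q}{Q}\right)\le h\,|\D Q|\qquad\text{at $q$}.
\end{equation}

Let $a\to p$ along a sequence for which $(q-a)/|q-a|$ converges. The limit is a unit vector $\ee$ in $\{y=0\}$. At $q$, we then have $\D Q/\sqrt Q\to2\ee$ and $\D Q\to0$. Thus the Christoffel terms disappear, and the form in \eqref{Q} tends to
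\[
  \begin{pmatrix}-2I_m&0\\0&2mI_{n-m}\end{pmatrix}+4(m+1)\,\ee\otimes\ee.
\]
This matrix has $m-1$ eigenvalues equal to $-2$, and all its other eigenvalues are at least $2m$. So the left side of \eqref{Q} tends to a number $\ge2$ while the right side tends to $0$, which is impossible.
\end{proof}

\begin{corollary}[\cite{W16}]
Let the $M_i$ be as in Theorem~\ref{main} and let $M$ be as in Theorem~\ref{constancy}. Suppose that the areas of the $M_i$ are locally uniformly bounded outside a closed set $\Sigma\subsetneq M$. Then they are locally uniformly bounded in all of $\Omega$.
\end{corollary}

\begin{proof}
The area blowup set is an $(m,h)$ set contained in $\Sigma$. It is not all of $M$, so it is empty.
\end{proof}

\end{document}
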